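\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\overline{M}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Cell}{C_{\mathrm{ell}}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\title{On the contractions of the moduli space of stable pointed curves defined by adjoint divisors}
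\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codogni, Tasin and Viviani used F-curves to recognise, in characteristic zero, adjoint divisors on $\MM_{g,n}$ whose ample model belongs to an explicit list of contractions. We show that every F-nef adjoint divisor is semiample and contracts a face spanned by F-curves. For $g\geq 3$, under a hypothesis which is empty for $n\leq 2$, we determine all the adjoint divisors whose ample model is a birational morphism. In odd characteristic we prove the theorem of Codogni--Tasin--Viviani, the projectivity of their spaces $\MM^T_{g,n}$, and a base point free theorem which is uniform in $(g,n)$.
\end{abstract}

\maketitle

\section{Introduction}

The morphisms from the moduli space $\MM_{g,n}$ of stable pointed curves to projective varieties are governed by its semiample divisors. A semiample divisor is \emph{F-nef}: it has non-negative degree on the one-dimensional boundary strata, called F-curves. The F-conjecture predicted that F-nef divisors are nef. It reduces to genus zero \cite{GKM} and holds for $g+n\leq 8$ \cite{KMc,FM}, but a counterexample has recently appeared \cite{F}. Moreover, many nef divisors are not semiample in characteristic zero \cite{Kee1,Cho}. So F-curves can control contractions only within a restricted class of divisors.

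Codogni, Tasin and Viviani \cite{CTV2} considered the \emph{adjoint divisors}
\begin{equation}\label{E:adj}
L=K+\psi+a\lambda+\alpha_{\irr}\delta_{\irr}+\sum_{[i,I]}\alpha_{i,I}\delta_{i,I},\qquad a\geq 0,\quad 0\leq \alpha_{\irr},\alpha_{i,I}\leq 1,
\end{equation}
where $K$ is the canonical class of the moduli stack and $\delta_{0,\{j\}}=-\psi_j$. Their main result \cite[Thm.~1.1]{CTV2} assumes characteristic zero. It says that F-curves detect whether $L$ is ample, and whether it defines the contraction $\Upsilon$ of elliptic tails. It also gives a sufficient condition for the ample model of $L$ to be one of the contractions $\Upsilon_T:\MM_{g,n}\to\MM^T_{g,n}$ of \cite{CTV1}, which collapse elliptic tails and elliptic bridges of type contained in $T$. Two questions remain.

\begin{question}\label{Q:1}
Which adjoint divisors have a morphism as their ample model, and is this morphism determined by the F-curves that it contracts?
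\end{question}

\begin{question}\label{Q:2}
What remains true in positive characteristic, where $\MM^T_{g,n}$ was constructed only as a proper algebraic space?
\end{question}

\subsection{Description of the results}

We work over an algebraically closed field $\Bbbk$ with $\car(\Bbbk)\neq 2$, and we assume $g+n\geq 3$. Divisors have rational coefficients unless stated otherwise. A birational contraction $h:\MM_{g,n}\to Y$ is the ample model of $L$ precisely when $L=h^*A+N$, with $A$ ample and $N$ effective and $h$-exceptional. Here is a numerical substitute for this condition.

\begin{definition}
An \emph{F-decomposition} of $L$ is an expression $L=P+N$ such that:
\begin{itemize}
\item $P$ is F-nef;
\item $N$ is a non-negative combination of boundary divisors $\Delta_{i,I}$ with $i\leq 1$;
\item if $\Delta_{i,I}$ occurs in $N$, the restriction of $P$ to its factor $\MM_{i,I\cup\{*\}}$ has top self-intersection zero.
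\end{itemize}
\end{definition}

Our main result addresses Question \ref{Q:1}.

\begin{theorem}\label{T:main}
Assume that $\car(\Bbbk)=0$, and let $L$ be an adjoint divisor on $\MM_{g,n}$.
\begin{enumerate}
\item $L$ is semiample if and only if it is F-nef. The face of $\NE(\MM_{g,n})$ contracted by $L$ is then spanned by F-curves.
\item Let $g\geq 3$. If $n\geq 3$, suppose that $\alpha_{0,\{j,k\}}\geq \frac13$ for all $j\neq k$. The ample model of $L$ is a birational morphism if and only if $L$ has an F-decomposition $L=P+N$. When this happens, $P$ is semiample, its contraction is the ample model of $L$, and the contracted face is spanned by F-curves.
\end{enumerate}
\end{theorem}

In the interior of the adjoint region, part (1) follows quickly from \cite[Prop.~4.6]{CTV2} and the base point free theorem. Its content lies on the boundary of the region, where the pair is only log canonical and the nef part of $L$ need not be semiample. In part (2), the divisor $P$ need not be adjoint, so we must prove the F-conjecture for a larger class of divisors, which we call \emph{pinched} (Theorem \ref{T:pinched}).

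For $g\geq1$, $(g,n)\neq(1,2)$ and $T$ admissible in the sense of \cite[Def.~3.3]{CTV2}, let $\Sigma_T$ be the set consisting of the elliptic tail curve and of the F-curves parametrising elliptic bridges of type contained in $T$. We obtain the entire Shokurov polytope of $\MM_{g,n}^T$.

\begin{cor}\label{C:main}
Assume that $\car(\Bbbk)=0$ and $g\geq 3$. For an adjoint divisor $L$, put
$$\nu_0=9-a-12\alpha_{\irr}+\alpha_{1,\emptyset},\qquad \nu_j=7-a-12\alpha_{\irr}+\alpha_{0,\{j\}}+\alpha_{1,\{j\}}\quad(1\leq j\leq n).$$
\begin{enumerate}
\item If $n=0$, the ample model of $L$ is a birational morphism if and only if $L-\max(0,\nu_0)\delta_{1,\emptyset}$ is F-nef.
\item Let $J$ be the set of $j$ with $\{[0,\{j\}],[1,\{j\}]\}\subseteq T$. The ample model of $L$ is $\Upsilon_T$ if and only if $\nu_j\geq 0$ for all $j\in J\cup\{0\}$ and the divisor
$$L-\nu_0\delta_{1,\emptyset}-\sum_{j\in J}\nu_j\delta_{1,\{j\}}$$
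is zero on $\Sigma_T$ and positive on all the other F-curves.
\end{enumerate}
\end{cor}

The criterion of \cite{CTV2} covers the part of this polytope where $\nu_j=0$ for all $j\in J$. Concerning Question \ref{Q:2}, we prove the following.

\begin{theorem}\label{T:charp}
Assume that $\car(\Bbbk)=p>2$.
\begin{enumerate}
\item An adjoint divisor which is positive on all F-curves is ample.
\item A pinched divisor which is zero on $\Sigma_T$ and positive on the other F-curves is semiample. In the characteristics in which \cite{CTV1} constructs $\MM_{g,n}^T$, the associated contraction is $\Upsilon_T$, and $\MM_{g,n}^T$ is projective.
\item For every $\varepsilon>0$ there is a number $p_0(\varepsilon)$, independent of $(g,n)$, such that Theorem \ref{T:main}(1) holds for $p\geq p_0(\varepsilon)$ and all adjoint divisors with $\alpha_{\irr},\alpha_{i,I}>\varepsilon$. One can take $p_0(\frac13)=3$ and $p_0(\frac14)=5$.
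\end{enumerate}
\end{theorem}

An adjoint divisor $L$ is pinched, and so is $\Upsilon^*\Upsilon_*L$ when $\alpha_{\irr}\leq\frac{10-a}{12}$. Hence (1) and (2) extend \cite[Thm.~1.1]{CTV2} to odd characteristic. Earlier semiampleness results in positive characteristic, for other families of divisors, are due to Keel \cite{Kee1,Kee2}, Fedorchuk \cite{Fed} and Choi \cite{Cho}. We use Keel's criteria.

Theorem \ref{T:main} uses the existence of good minimal models of log canonical pairs, established in the preprints \cite{O1,O2}. For $g\geq 2$ this is needed only when both $0$ and $1$ occur among the $\alpha$'s (Remark \ref{R:klt}). Theorem \ref{T:charp}, Theorem \ref{T:pinched} and Corollary \ref{C:main}(2) do not use it. We do not know whether the bound $\frac13$ in Theorem \ref{T:main}(2) can be dropped, or whether one can take $\varepsilon=0$ in Theorem \ref{T:charp}(3).

\section{Preliminaries: divisors and F-curves}\label{S:prel}

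We refer to \cite{ACG,GKM} for the formulae recalled in this section. Every divisor on $\MM_{g,n}$ can be written as
\begin{equation}\label{E:b}
D=\ell\lambda-b_{\irr}\delta_{\irr}-\sum_{[i,I]}b_{i,I}\delta_{i,I},
\end{equation}
where $[i,I]=[g-i,I^c]\neq[0,\emptyset]$. For $g\leq2$ the expression is not unique, and conditions on the coefficients refer to a chosen one. The divisor \eqref{E:adj} has $\ell=13+a$ and $b_\bullet=2-\alpha_\bullet\in[1,2]$. The class $\kappa=12\lambda-\delta+\psi$ is ample, $\lambda$ is semiample, and each $\psi_j$ is nef and big.

Write $x,y,z$ for pairs $(i,I)$, call $i$ the genus of $(i,I)$, and add pairs with disjoint sets in the obvious way. Up to positive factors, the degrees of $D$ on the six types of F-curves are \cite[Thm.~2.1]{GKM}:
\begin{enumerate}
\item $\ell-12b_{\irr}+b_{1,\emptyset}$, for $g\geq1$ (the elliptic tail curve $\Cell$);
\item $b_{\irr}$, for $g\geq3$;
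\item $b_x$, for $x$ of genus at most $g-2$;
\item $2b_{\irr}-b_x$, for $x$ of genus between $1$ and $g-1$;
\item $b_x+b_y-b_{x+y}$, for $x+y$ of genus at most $g-1$;
\item $b_x+b_y+b_z+b_{x+y+z}-b_{x+y}-b_{x+z}-b_{y+z}$.
\end{enumerate}
In types (2)--(6) a rational component with four special points moves. The type is (6) exactly when none of these points is a non-separating node. The elliptic bridges in $\Sigma_T$ are the curve (4) with $x=(1,\emptyset)$ if $\irr\in T$, and the curves (5) with $x+y=(g-1,[n])$ and $[x],[y]\in T$.

For a nef divisor $D$, let $\bbE(D)$ be the union of the subvarieties on which $D$ is not big. Let $\varphi:\MM_{0,g+n}\to\MM_{g,n}$ attach fixed elliptic tails at $g$ of the marked points.

\begin{fact}\label{F:known}
\noindent
\begin{enumerate}[(i)]
\item \cite[Thm.~0.3]{GKM} An F-nef divisor $D$ is nef if $\varphi^*D$ is nef.
\item \cite[Thm.~0.9]{GKM} If $g\geq 2$, a non-zero nef divisor $D$ is either pulled back from $\MM_{g,n-1}$ by a forgetful map, or big with $\bbE(D)$ contained in the boundary.
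\item \cite{FM} For $m\leq 8$, every F-nef divisor on $\MM_{0,m}$ is an effective combination of boundary divisors, and is nef.
\end{enumerate}
\end{fact}

The effectivity in (iii) is a numerical statement, so it holds in every characteristic, and it implies nefness by induction on $m$.

Let $v$ be a vertex of a stable dual graph, of genus $g_v$ and valence $m_v$. Varying the corresponding component gives a finite map $\MM_v:=\MM_{g_v,m_v}\to\MM_{g,n}$, and we write $D_v$ for the pull-back of $D$. It is again of the form \eqref{E:b}, with the same $\ell$. Each node or marked point receives the coefficient of the node or marked point that it becomes in $\MM_{g,n}$. The pull-back of $D$ to $\prod_v\MM_v$ is the sum of the $D_v$.

\begin{lemma}\label{L:big}
Let $D$ be nef, with $b_{\irr}$ and all $b_{i,I}$ positive. If $g_v\geq2$, then $D_v$ is big and $\bbE(D_v)$ lies in the boundary. In particular, $D$ is big if $g\geq2$.
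\end{lemma}
\begin{proof}
For each marked point $j$ of $\MM_v$, the divisor $D_v$ is positive on the curve of type (3) with $x=(0,\{j\})$, and forgetting $j$ contracts this curve. If $m_v=0$, then $g_v\geq3$ and $D_v$ is positive on the curve of type (2). Now apply Fact \ref{F:known}(ii).
\end{proof}

On $\MM_{1,m}$ we have $\delta_{\irr}=12\lambda$ and $\psi_j=\lambda+\sum_{J\ni j,\,|J|\geq2}\delta_{0,J}$. Hence, for $m\geq2$,
\begin{equation}\label{E:g1}
D=c\lambda+\sum_{|J|\geq2}c_J\delta_{0,J},\qquad c_J=\sum_{j\in J}b_{0,\{j\}}-b_{0,J},\qquad c=c_{[m]}+\ell-12b_{\irr}+b_{1,\emptyset}.
\end{equation}
If $D$ is F-nef, types (1) and (5) give $0\leq c_J\leq c_{J'}\leq c$ whenever $J\subseteq J'$.

On $\MM_{0,m}$ we drop the genus from the notation and write $D=\sum b_i\psi_i-\sum b_I\delta_I$. Sums over $I$ run once over each boundary divisor $\Delta_I=\Delta_{I^c}$. These divisors generate the Picard group and have anti-nef normal bundles, and $K=\psi-2\delta$. Each $\psi_i$ is an effective combination of boundary divisors. It defines Kapranov's morphism, which is an embedding on $M_{0,m}$.

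The class $\psi_i+\psi_j$ is the sum of the $\delta_I$ that separate $i$ from $j$. As in \cite{Fed}, we encode these relations by symmetric weights $w_{ij}$. If $\sum_{j\neq i}w_{ij}=1$ for all $i$, then
\begin{equation}\label{E:w}
\psi=\sum_I w(I)\delta_I,\qquad w(I)=\sum_{i\in I,\,j\notin I}w_{ij}.
\end{equation}
The uniform weights give $w(I)=|I|(m-|I|)/(m-1)$.

Thus, for $g\leq1$, the ample class $\kappa$ is a combination of all the boundary divisors with positive coefficients. We call a divisor with this property \emph{boundary-big}. It is the sum of an ample divisor and an effective boundary divisor, so it is big on every subvariety that meets the interior.

\begin{lemma}\label{L:match}
Let $m\geq5$, and let $\mathcal G$ be a set of pairwise disjoint pairs in $[m]$. There are weights as in \eqref{E:w} with $w(I)=2$ for $I\in\mathcal G$ and $w(I)>1$ for every boundary divisor. If $m\geq9$, they also satisfy $w(I)>2$ for $3\leq|I|\leq m-3$.
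\end{lemma}
\begin{proof}
Enlarge $\mathcal G$ to $\lfloor m/2\rfloor$ disjoint pairs and give these pairs weight zero. If $m$ is even, give the other pairs weight $\mu=\frac1{m-2}$. If $m$ is odd, give weight $\frac1{m-1}$ to the pairs containing the unmatched point, and weight $\mu=\frac{m-2}{(m-1)(m-3)}$ to the remaining ones.

All weights are at most $\mu$. So $w(I)\geq s-s(s-1)\mu$, where $s=|I|\leq m/2$. This bound is concave in $s$, and it equals $2-2\mu$, $3-6\mu$ and $m/4$ at $s=2$, $3$ and $\lfloor m/2\rfloor$. Finally, $\mu\leq\frac38$ for $m\geq5$ and $\mu<\frac16$ for $m\geq9$.
\end{proof}

\section{The F-conjecture for pinched divisors}\label{S:pinched}

This section contains the numerical part of the argument.

\begin{definition}
A divisor $\sum b_i\psi_i-\sum b_I\delta_I$ on $\MM_{0,m}$ is \emph{pinched} if:
\begin{itemize}
\item all $b_i$ and $b_I$ are at least $1$;
\item $b_I\leq2$ for $3\leq|I|\leq m-3$;
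\item $e_{ij}:=b_i+b_j-b_{ij}\geq0$ for all $i\neq j$, when $m\geq5$.
\end{itemize}
A divisor \eqref{E:b} on $\MM_{g,n}$ is \emph{pinched} if $\varphi^*D$ is pinched. Here a set formed by $I\subseteq[n]$ and by $i$ attaching points has coefficient $b_{i,I}$.
\end{definition}

Call $\min\{i+|I|,\,g-i+|I^c|\}$ the \emph{size} of $[i,I]$. For $g\geq3$, the inequalities $e_{ij}\geq0$ are given by F-curves of type (5). An F-nef divisor is then pinched if and only if all $b_{i,I}$ are at least $1$ and those of size at least $3$ are at most $2$.

In genus zero, if $D$ is pinched, so is every $D_v$. Indeed, $v$ determines a partition of $[m]$ into $m_v$ blocks. If $m_v\geq5$ and two blocks $J,J'$ are not both singletons, then $3\leq|J\cup J'|\leq m-3$, so that $b_{J\cup J'}\leq2\leq b_J+b_{J'}$. The other conditions are clear.

\begin{theorem}\label{T:pinched}
An F-nef pinched divisor $D$ on $\MM_{g,n}$ is nef. Suppose in addition that
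\begin{enumerate}[(a)]
\item $b_{i,I}<2$ in size at least $3$, or
\item $D$ is positive on all the F-curves of type (6).
\end{enumerate}
Then every F-nef divisor close enough to $D$ is nef. In particular, the face $D^\perp\cap\NE(\MM_{g,n})$ is spanned by F-curves.
\end{theorem}

Let $X=\MM_{0,m}$ with $m\geq5$. Let $\cN\subseteq\NE(X)$ be the sum of the images of the cones $\NE(\Delta_I)$, which is closed. The forgetful map $\pi_i:X\to\MM_{0,m-1}$ has relative dualising class $\omega_i=\psi_i-\sum_j\delta_{ij}$. Its fibre class $f_i$ lies in $\cN$, as one sees over a boundary point. Put
$$\cQ_m=\{\gamma\in N_1(X)\ :\ \delta_I\cdot\gamma\geq0,\ \ \omega_i\cdot\gamma\geq0,\ \ K\cdot\gamma\geq0\ \text{ for all }I,i\}.$$
The uniform weights give $K=\sum\big(\frac{|I|(m-|I|)}{m-1}-2\big)\delta_I$. The coefficient is negative for $|I|=2$, and for all $I$ if $m\leq6$. Therefore $\cQ_5=\cQ_6=0$, and
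\begin{equation}\label{E:zero}
\text{if $\gamma\in\cQ_m$ and $\delta_I\cdot\gamma=0$ for all $3\leq|I|\leq m-3$, then $\gamma=0$.}
\end{equation}

The next lemma is an argument of Keel and McKernan \cite{KMc}; see also \cite{FG}.

\begin{lemma}\label{L:KM}
If an extremal ray $R$ of $\NE(X)$ is spanned by a rational curve $C$ with $K\cdot C\leq m-7$, then $R\subseteq\cN$.
\end{lemma}
\begin{proof}
Suppose that $R\not\subseteq\cN$. The normalisation map $\mathbb P^1\to X$ of $C$ moves in a family of dimension at least $-K\cdot C+m-3\geq4$, so its image moves. We obtain a smooth projective surface $S$, fibred over a curve with general fibre $f\cong\mathbb P^1$, and a generically finite map $u:S\to X$ with $0\neq u_*f\in R$.

By extremality, the image of every fibre component has class in $R$. A divisor vanishing on $R$ thus pulls back to a numerical multiple of $f$. So $u^*N^1(X)$ lies in a plane with a basis $\eta,f$ such that $\eta^2=0$ and $\eta\cdot f=1$.

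Since $u(S)$ meets the interior, $u^*\delta_I\equiv x_I\eta+y_If$ is effective, and $x_I\geq0$. As the normal bundle of $\Delta_I$ is anti-nef, $2x_Iy_I=(u^*\delta_I)^2\leq0$. If $x_I=0$, then $y_Iu_*f\in\cN$, so $y_I=0$. Hence $y_I\leq0$ for all $I$. Since $\kappa$ is boundary-big, $(u^*\kappa)^2\leq0$. This contradicts the ampleness of $\kappa$.
\end{proof}

\begin{proposition}\label{P:rays}
Every extremal ray $R$ of $\NE(X)$ lies in $\cN$ or in $\cQ_m$.
\end{proposition}
\begin{proof}
Suppose that $R\not\subseteq\cN$. Then $m\geq6$, because the Mori cone of $\MM_{0,5}$ is spanned by boundary curves. Mori's cone theorem and Lemma \ref{L:KM} give $K\cdot R\geq0$. An extremal ray is a limit of rays spanned by irreducible curves $B$. Since $\cN$ is closed, we may take these curves to meet the interior. Hence $\delta_I\cdot R\geq0$.

Pull back the universal curve $\pi_i$ to the normalisation of such a curve $B$, and take the minimal resolution. The resulting surface has a tautological section $\sigma$ mapping onto $B$, and $\sigma^2=-\omega_i\cdot B$ by adjunction. Let $f$ be its fibre class. For $0\leq c<\sigma^2/2$, the class $\sigma-cf$ has positive square and degree one on $f$, so it is big. Pushing forward, we get
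$$B-\tfrac12\max(0,-\omega_i\cdot B)\,f_i\in\NE(X).$$
By continuity, this also holds with a generator of $R$ in place of $B$. If $\omega_i\cdot R<0$, extremality gives $f_i\in R$, contrary to $R\not\subseteq\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pinched}]
By Fact \ref{F:known}(i) we may assume that $g=0$. By Proposition \ref{P:rays} and induction, an F-nef divisor $G$ is nef provided that $G_v\geq0$ on $\cQ_{m_v}$ for all $v$ with $m_v\geq5$. By Fact \ref{F:known}(iii), it even suffices to consider $m_v\geq9$.

For a pinched divisor on $\MM_{0,m}$ with $m\geq5$, comparing coefficients gives
\begin{equation}\label{E:key}
D=K+\sum_i(b_i-1)\omega_i+B_D,\qquad B_D=\sum_{i<j}e_{ij}\delta_{ij}+\sum_{3\leq|I|\leq m-3}(2-b_I)\delta_I.
\end{equation}
Every term is non-negative on $\cQ_m$. Applied to all the $D_v$, this proves that $D$ is nef.

For the second assertion we show that $D_v$ is positive on $\cQ_{m_v}\setminus\{0\}$ for $m_v\geq9$. This suffices, since it is an open condition. Hypotheses (a) and (b) pass to $D_v$, so we drop the index $v$. Let $\gamma\in\cQ_m$ satisfy $D\cdot\gamma=0$. Then every term of \eqref{E:key} vanishes on $\gamma$. In case (a), we get $\gamma=0$ from \eqref{E:zero}.

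In case (b), the pairs with $e_{ij}=0$ are pairwise disjoint. Indeed, if $e_{ij}=e_{ik}=0$, the F-curve with singletons $i,j,k$ would have degree $b_{ijk}-b_i-b_{jk}\leq0$. Choose weights for this set of pairs by Lemma \ref{L:match}. Since $\delta_{ij}\cdot\gamma=0$ for all the other pairs,
$$0=K\cdot\gamma=\sum_{3\leq|I|\leq m-3}(w(I)-2)\,\delta_I\cdot\gamma .$$
All the coefficients are positive, so again $\gamma=0$ by \eqref{E:zero}.

Finally, let $G$ be non-negative on the F-curves in $D^\perp$. Then $D+\epsilon G$ is nef for small $\epsilon>0$, so $G\geq0$ on $D^\perp\cap\NE$. The last assertion follows by duality.
\end{proof}

Without (a) or (b), a non-zero class in $\cQ_m\cap K^\perp$ might lie in $D^\perp$. In characteristic zero, semiampleness prevents such classes from giving new extremal rays.

\begin{proposition}\label{P:face}
Assume that $\car(\Bbbk)=0$. If $D$ is pinched and semiample, then $D^\perp\cap\NE(\MM_{g,n})$ is spanned by F-curves.
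\end{proposition}
\begin{proof}
Suppose first that the result holds in genus zero, and let $G$ be positive on the F-curves in $D^\perp$. For $t\gg0$, the divisor $tD+G$ is F-nef and its pull-back by $\varphi$ is ample. So it is nef, and we conclude by duality.

Now let $X=\MM_{0,m}$. We argue by induction on $m$, the case $m\leq4$ being trivial. Let $h:X\to Y$ be the contraction of $D$, let $\Phi=D^\perp\cap\NE(X)$, and let $\Phi'\subseteq\Phi$ be the cone spanned by the F-curves in $\Phi$. By induction, $\Phi\cap\cN=\Phi'$.

Suppose that $\Phi\neq\Phi'$. Take a class which is non-negative on $\Phi'$ but not on $\Phi$, and add the least multiple of $\kappa$ that makes it non-negative on $\Phi$. We get an $h$-nef real divisor $G$ which is $h$-ample on every $\Delta_I$. The set $\Psi=\Phi\cap G^\perp$ is a non-zero face of $\NE(X)$ with $\Psi\cap\cN=0$. By Proposition \ref{P:rays}, $\Psi\subseteq\cQ_m$. Hence $m\geq7$, and both $K$ and $B_D$ vanish on $\Psi$ by \eqref{E:key}. Moreover $B_D\neq0$, because $0\leq D\cdot f_i=\sum_je_{ij}-2b_i$.

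\smallskip
\noindent\emph{Claim: $G$ is $h$-big.} We may assume that a general fibre $Z$ of $h$ has dimension $r\geq1$, and we must show that $G^r\cdot Z>0$.

Suppose that some $\Delta_I$ does not dominate $Y$. Let $X'\subseteq X\times_YY'$ be a flattening of $h$, with $Y'\to Y$ birational. The strict transform of $\Delta_I$ has fibres of dimension at least $r$ over its image in $Y'$. So $Z$ specialises to an effective cycle, contracted by $h$, with a component inside $\Delta_I$. Since $G$ is nef on this cycle and ample on that component, $G^r\cdot Z>0$.

Suppose instead that every $\Delta_I$ dominates $Y$. The class $\gamma=G^{r-1}\cdot Z\in\Phi$ is then positive on every $\delta_I$, so $B_D\cdot\gamma>0$. Thus $\gamma\notin\Psi$, which means that $G^r\cdot Z>0$. The claim is proved.

\smallskip
Write $G\equiv_YA+E$, with $A$ ample over $Y$ and $E$ effective, and let $R$ be an extremal ray of $\Psi$. Then $(K+\epsilon E)\cdot R<0$ for $\epsilon>0$, and $(X,\epsilon E)$ is klt for small $\epsilon$. By the cone theorem \cite[Thm.~3.7]{KM}, $R$ is spanned by a rational curve $C$. Since $K\cdot C=0\leq m-7$, Lemma \ref{L:KM} gives $R\subseteq\cN$, a contradiction.
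\end{proof}

\section{Contractions as ample models}\label{S:ample}

In this section $\car(\Bbbk)=0$, and we prove Theorem \ref{T:main}. We use the following result, which combines the existence of minimal models \cite{O2} with log abundance \cite{O1}.

\begin{fact}\label{F:GMM}
A projective log canonical pair $(X,B)$ with rational boundary and with $K_X+B$ pseudoeffective has a good minimal model. In particular, there is a resolution $\mu:W\to X$ such that $\mu^*(K_X+B)=H+F$, where $H$ is semiample and $F\geq0$ is the negative part of the Nakayama--Zariski decomposition.
\end{fact}

This does not apply directly to \eqref{E:adj}, whose summand $\sum(1-\alpha_{0,\{j\}})\psi_j$ need not be semiample. We remove that summand by doubling the marked points.

\begin{lemma}\label{L:double}
Let $L=P+N$ be adjoint, with $P$ nef and $N$ effective. Let $\iota:\MM_{g,n}\to\MM_{g,2n}$ attach a two-pointed rational tail at each marked point. Then there is an adjoint divisor $L^+=P^++N^+$ on $\MM_{g,2n}$ with the following properties:
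\begin{itemize}
\item $\iota^*L^+=L$, and all the coefficients $\alpha_{0,\{j\}}$ of $L^+$ equal $1$;
\item $P^+$ is nef;
\item $N^+$ is effective, does not contain the image of $\iota$, and restricts to $N$.
\end{itemize}
\end{lemma}
\begin{proof}
We replace one marked point $j$ at a time by two points $j',j''$. Let $\pi',\pi'':\MM_{g,n+1}\to\MM_{g,n}$ forget one of the two and rename the other $j$. Attaching the tail at $j$ gives a common section of $\pi'$ and $\pi''$, along which $\psi_{j'}$ and $\psi_{j''}$ are trivial. Put $M=(1-\frac12b_{0,\{j\}})(\psi_{j'}+\psi_{j''})$, which is nef, and
$$P^+=\tfrac12(\pi'^*P+\pi''^*P)+M,\qquad N^+=\tfrac12(\pi'^*N+\pi''^*N).$$
In $L^+=P^++N^+$, the coefficients of $\lambda$, of $\delta_{\irr}$ and of the other $\psi_k$ are those of $L$. The coefficients of $\psi_{j'}$ and $\psi_{j''}$ equal $1$. Every remaining coefficient $b$ is the mean of two coefficients $b$ of $L$, so it lies in $[1,2]$.
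\end{proof}

\begin{proposition}\label{P:semi}
Let $L=P+N$ be adjoint, with $P$ nef and $N$ effective. If every section of $tL$ vanishes along $tN$ for all sufficiently divisible $t$, then $P$ is semiample.
\end{proposition}
\begin{proof}
The divisor $L^+$ of Lemma \ref{L:double} is the sum of the canonical class of the stack, of a normal crossing divisor with coefficients in $[0,1]$, and of the semiample class $a\lambda$. Passing to the coarse space $X=\MM_{g,2n}$ and choosing a general representative of $a\lambda$, we get $L^+\sim_\bbQ K_X+B$ with $(X,B)$ log canonical. Write $\mu^*L^+=H+F$ as in Fact \ref{F:GMM}. Since $P^+$ is nef, $F\leq\mu^*N^+$.

Let $V$ be the normalisation of a subvariety of $W$ mapping onto the image of $\iota$, with induced surjection $q:V\to\MM_{g,n}$. Then $F|_V$ is defined and $F|_V\leq q^*N$. Given $x\in\MM_{g,n}$, choose a divisor $H'\in|tH|$ missing a point of $V$ over $x$. The divisor $H'+tF$ comes from $|tL^+|$, and it restricts to a member of $|tL|$. By hypothesis this member has the form $P'+tN$ with $P'\in|tP|$. From
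$$H'|_V+tF|_V=q^*P'+tq^*N$$
we get $q^*P'\leq H'|_V$. Hence $x\notin P'$.
\end{proof}

\begin{remark}\label{R:klt}
Suppose that $L$ is big and that all the $\alpha$'s are less than $1$. Then $L$ is the sum of a klt log canonical divisor and a nef divisor. So, for small $\epsilon>0$, the class $(1+\epsilon)L$ is the log canonical class of a klt pair with big boundary. This pair has a good minimal model by \cite{BCHM}, and the proof above works with $L^+=L$. If all the $\alpha$'s are positive, a multiple of $L$ is adjoint with all the $\alpha$'s less than $1$. In our applications, bigness is automatic for $g\geq2$ by Lemma \ref{L:big}.
\end{remark}

It remains to control the coefficients of an F-decomposition.

\begin{lemma}\label{L:dec}
Under the hypotheses of Theorem \ref{T:main}(2), if $L=P+N$ is an F-decomposition, then $P$ is pinched.
\end{lemma}
\begin{proof}
Let $b$ denote the coefficients of $P$. They are at least $1$, and they are at most $2$ outside the support of $N$. It is enough to prove that $b_{i,I}\leq2$ when $i\leq1$ and $i+|I|\geq3$.

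Take a counterexample with $i+|I|$ minimal. Then $\Delta_{i,I}$ occurs in $N$. The restriction $P'$ of $P$ to $\MM_{i,I\cup\{*\}}$ is F-nef, and we claim that it is pinched. The bounds in size at least $3$ hold by minimality. The inequalities $e\geq0$ are required only if $i+|I|\geq4$. For pairs not containing $*$, they are given by F-curves of type (5) of $\MM_{g,n}$. A pair containing $*$ has coefficient at most $2$, again by minimality. So $P'$ is nef by Theorem \ref{T:pinched}. We will show that $P'$ is big, which contradicts the definition of an F-decomposition.

\smallskip
\noindent\emph{Case $i=0$.} Here $n\geq3$. On $\MM_{0,I\cup\{*\}}$ consider
$$Q=\sum_{j\in I}\psi_j+2\psi_*-\frac53\sum_{J\subset I,\,|J|=2}\delta_J-2\sum_{J\subsetneq I,\,|J|\geq3}\delta_J.$$
An F-curve is given by three disjoint non-empty subsets of $I$. According as $3$, $2$, $1$ or $0$ of these are singletons, the degree of $Q$ is at least
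$$3+2-5,\qquad 2+\tfrac53+2-\tfrac53-4,\qquad 1+\tfrac{10}3+2-6,\qquad 5+2-6.$$
So $Q$ is F-nef and pinched, hence nef. The divisors $\Delta_{0,\{j,k\}}$ do not occur in $N$, since $\MM_{0,3}$ is a point. Thus $b_{0,\{j,k\}}=2-\alpha_{0,\{j,k\}}\leq\frac53$. Together with minimality, this shows that $P'-Q-(b_{0,I}-2)\psi_*$ is effective. Hence $P'$ is big.

\smallskip
\noindent\emph{Case $i=1$.} We first check that $b_{1,\{k\}}\leq3$ for all $k$. We may assume that $\Delta_{1,\{k\}}$ occurs in $N$. By \eqref{E:g1}, the restriction of $P$ to $\MM_{1,\{k,*\}}$ is $c'\psi_*+(c-c')\lambda$, with
$$c\geq c'=b_{1,\{k\}}+b_{0,\{k\}}-b_{1,\emptyset}\geq0.$$
Its square vanishes, so $c'=0$. Using type (4), we get $b_{1,\{k\}}\leq b_{1,\emptyset}-1\leq2b_{\irr}-1\leq3$.

By this bound and minimality, $b_{1,I\setminus\{j\}}\leq3$ for every $j\in I$. Writing $P'$ as in \eqref{E:g1}, we find
$$c_{\{*,j\}}=b_{1,I}+b_{0,\{j\}}-b_{1,I\setminus\{j\}}>0.$$
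Therefore $c>0$, and $c_J>0$ whenever $*\in J$. So $P'-\epsilon\psi_*$ is effective for small $\epsilon>0$, and $P'$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(1) A semiample divisor is F-nef. Conversely, an F-nef adjoint divisor is nef by Theorem \ref{T:pinched}, and semiample by Proposition \ref{P:semi} with $N=0$. Proposition \ref{P:face} describes its face.

(2) Let $L=P+N$ be an F-decomposition. By Lemma \ref{L:dec}, Theorem \ref{T:pinched} and Lemma \ref{L:big}, the divisor $P$ is pinched, nef and big. By definition, $P^{3g-4+n}\cdot N=0$. For $P$ nef and big and $N$ effective, this vanishing implies $h^0(tP+tN)=h^0(tP)$ for all $t$ \cite[Thm.~B]{FKL}. So $P$ is semiample by Proposition \ref{P:semi}. Its contraction is birational and $N$ is exceptional, so it is the ample model of $L$. Proposition \ref{P:face} describes the contracted face.

Conversely, let a birational morphism $h$ be the ample model of $L$, and write $L=P+N$ with $P=h^*A$. The divisor $P$ is nef and big, and it is not big on any component of $N$. By Fact \ref{F:known}(ii), $N$ is supported on the boundary. So all the coefficients $b$ of $P$ are at least $1$. By Lemma \ref{L:big}, $P$ is big on every factor of genus at least $2$ of a boundary divisor. As $g\geq3$, the divisor $\Delta_{\irr}$ does not occur in $N$, and each component of $N$ has a factor of genus at most $1$ on which $P$ is not big. Hence $L=P+N$ is an F-decomposition.
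\end{proof}

\subsection{Explicit numerical conditions}

\begin{proof}[Proof of Corollary \ref{C:main}]
We have $L\cdot\Cell=-\nu_0$ in the normalisation of Section \ref{S:prel}. For $n=0$, an F-decomposition has $N=c\,\delta_{1,\emptyset}$, with $c=0$ or $P\cdot\Cell=0$. So (1) follows from Theorem \ref{T:main}(2).

The F-curves contracted by $\Upsilon_T$ are those in $\Sigma_T$. Its exceptional divisors are $\Delta_{1,\emptyset}$ and the $\Delta_{1,\{j\}}$ with $j\in J$ \cite[Rmk.~4.4 and proof of Prop.~3.16]{CTV2}. Suppose that $L=\Upsilon_T^*A+N$ with $N$ exceptional. Intersecting with $\Cell$ and with the bridges of type $\{[0,\{j\}],[1,\{j\}]\}$ gives $N=\nu_0\delta_{1,\emptyset}+\sum_{j\in J}\nu_j\delta_{1,\{j\}}$. The conditions in (2) are therefore necessary.

Conversely, assume these conditions, and let $P$ be the displayed divisor. It is pinched, because only coefficients of size at most $2$ have been increased. As $P$ vanishes on $\Sigma_T$, we have $P=\Upsilon_T^*A$ for some $A$ by \cite[Props.~2.4 and 3.13]{CTV2}. Let $A_0$ be ample on $\MM^T_{g,n}$. For small $\epsilon>0$, the divisor $P-\epsilon\Upsilon_T^*A_0$ is F-nef, hence nef by Theorem \ref{T:pinched}(b). So $A$ is ample.
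\end{proof}

\section{Contractions in positive characteristic}\label{S:charp}

We now prove Theorem \ref{T:charp}. All our divisors are defined over $\mathbb F_p$, so we may take $\Bbbk=\overline{\mathbb F}_p$ when proving semiampleness.

Given a nef divisor $L$, two points are \emph{$L$-equivalent} if they lie on a connected curve of $L$-degree zero. The relation is \emph{bounded} if this curve can always be chosen with a bounded number of components. Let $\rho:\MM_{0,2g+n}\to\MM_{g,n}$ glue $g$ pairs of points.

\begin{fact}\label{F:p}
Let $p>2$.
\begin{enumerate}[(i)]
\item \cite[Cor.~0.3.1]{Kee2} A nef divisor $L$ on $\MM_{g,n}$ is semiample if $\rho^*L$ is semiample and $L$-equivalence is bounded.
\item \cite[Cor.~0.4]{Kee2} A nef divisor $L$ on $\MM_{g,n}$ is semiample if, for every $v$ with $g_v\leq1$, either $L_v\equiv0$ or $\bbE(L_v)$ lies in the boundary.
\item \cite{Har,MO} Let $X$ be smooth and projective with $\dim X\leq p$. Let $A$ be an ample $\bbQ$-divisor whose fractional part is supported on a simple normal crossing divisor $\Delta$. If $(X,\Delta)$ lifts to $W_2(\Bbbk)$, then $H^i(X,K_X+\lceil A\rceil)=0$ for $i>0$.
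\end{enumerate}
\end{fact}

We begin in genus zero. The proof runs the Kawamata--Shokurov method with boundary divisors only, adding one component at a time, in the spirit of Keel's argument for threefolds \cite{Kee1}. The required vanishing propagates from strata of bounded dimension, which makes the result uniform in $m$.

\begin{proposition}\label{P:g0}
Let $m_0\geq6$ be an integer and let $p\geq m_0-3$. If $m_0>8$, exclude a further finite set of primes depending only on $m_0$. Then, for every $m$, an F-nef divisor $D$ on $\MM_{0,m}$ with all $b_i,b_I\in[1,2-\frac2{m_0})$ is semiample.
\end{proposition}
\begin{proof}
Put $X=\MM_{0,m}$. The divisor $D$ is nef by Theorem \ref{T:pinched}, and the hypothesis passes to the two factors of each boundary divisor. We argue by induction on $m$, the case $m\leq4$ being trivial. Below, $t$ runs over the multiples of a common denominator of the coefficients.

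We make two observations. If $m>m_0$, the uniform weights give $w(I)\geq2-\frac2{m-1}>b_I$, so $D$ is boundary-big. For any $m$, choose $c>1$ with all $cb_I<2$. Then
$$cD=K+\sum(2-cb_I)\delta_I+\sum(cb_i-1)\psi_i .$$
Subtracting a small multiple of $\kappa$ from the first sum, we find a boundary divisor $\Delta\geq0$ with $\lfloor\Delta\rfloor=0$ such that $cD-K-\Delta$ is ample.

\smallskip
\noindent\emph{Step I. Let $\Theta$ be supported on the boundary, with $tD-K-\Theta$ ample for $t\gg0$. Then $H^1(X,tD-\lfloor\Theta\rfloor)=0$ for $t\gg0$.}

For $m\leq m_0$ this is Fact \ref{F:p}(iii), since $X$ and its boundary are defined over $\mathbb Z$. Let $m>m_0$. As $D$ is boundary-big, there is an integral boundary divisor $E\geq0$ with $t_0D-E$ ample for some $t_0$. Put $\Theta_s=\Theta+sE$. After slightly increasing $\Theta$ without changing $\lfloor\Theta\rfloor$, we may assume that $\lfloor\Theta_s\rfloor$ jumps by one prime divisor at a time.

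Suppose that it jumps by $S$ at $s$, and let $e\in\mathbb Z$ be the coefficient of $S$ in $\Theta_s$. Choose an integral boundary divisor $Z\sim S|_S$ on $S$, and put $\Theta_S=(\Theta_s-eS)|_S+(e-1)Z$. Then $K_S+\Theta_S\sim(K+\Theta_s)|_S$, and there is an exact sequence
$$0\to\cO_X(tD-\lfloor\Theta_s\rfloor)\to\cO_X(tD-\lfloor\Theta_s\rfloor+S)\to\cO_S(tD-\lfloor\Theta_S\rfloor)\to0.$$
The divisor $tD|_S-K_S-\Theta_S$ is ample for $t\gg0$. By induction and the K\"unneth formula, the last sheaf has no $H^1$ for $t\gg0$. Hence, for each fixed integer $s>0$ and all $t\gg0$, the map
$$H^1(X,tD-\lfloor\Theta\rfloor-sE)\longrightarrow H^1(X,tD-\lfloor\Theta\rfloor)$$
is surjective. Now $tD-sE=s(t_0D-E)+(t-st_0)D$. By Fujita's vanishing theorem, the source is zero for $s$ large and all $t\geq st_0$.

\smallskip
\noindent\emph{Step II. If a multiple of $D$ is linearly equivalent to a boundary divisor $E\geq0$, then $D$ is semiample.}

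Suppose that the stable base locus $\mathbf B\subseteq\operatorname{Supp}E$ is non-empty. Perturb $\Delta$ as in Step I. Among the components of $E$ meeting $\mathbf B$, let $S$ be the first whose coefficient in $\Delta+sE$ reaches $1$. At this value of $s$ we have $\lfloor\Delta+sE\rfloor=S+Z$, with $Z\geq0$ disjoint from $\mathbf B$. By Step I with $\Theta=\Delta+sE$, the restriction
$$H^0(X,tD-Z)\longrightarrow H^0(S,(tD-Z)|_S)$$
is surjective for $t\gg0$.

By induction, $D|_S$ is semiample; let $h$ be its contraction. The set $\mathbf B\cap S$ is a union of fibres of $h$. So a point $x\in\mathbf B\cap S$ satisfies $h(x)\notin h(Z\cap S)$. For $t$ large and divisible, some section of $(tD-Z)|_S$ therefore does not vanish at $x$. Lifting it to $X$ contradicts $x\in\mathbf B$.

\smallskip
\noindent\emph{Step III. Conclusion.} Step II applies if $m>m_0$, and also if $m\leq8$ by Fact \ref{F:known}(iii). For each of the finitely many $m$ with $8<m\leq m_0$, the F-nef choices of coefficients in $[1,2-\frac2{m_0}]$ form a rational polytope. In characteristic zero its vertices are nef and admit a divisor $\Delta$ as above, so they are semiample by the base point free theorem. They remain semiample modulo all but finitely many primes, and so do their rational convex combinations.
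\end{proof}

\begin{lemma}\label{L:bounded}
Let $L$ be a nef divisor on $\MM_{g,n}$ with $b_{\irr}$ and all $b_{i,I}$ in $[1,2)$. If $L_v$ is semiample whenever $g_v=0$, then $L$-equivalence is bounded.
\end{lemma}
\begin{proof}
Call a component of a stable curve \emph{flexible} if it is an elliptic tail (smooth or nodal), or if it is smooth and rational and all its nodes are separating. We first show that only flexible components vary along an irreducible curve with $L$-degree zero. Lift the curve to the product $\prod\MM_v$ given by its generic dual graph. Suppose that its image $B$ in $\MM_v$ is not a point. Then $B$ meets the interior and $L_v\cdot B=0$.

Lemma \ref{L:big} excludes $g_v\geq2$. If $g_v=1$ and $m_v\geq2$, all the coefficients in \eqref{E:g1} are positive, so $L_v$ is boundary-big, which is also impossible. Suppose that $g_v=0$ and that a special point $x$ of $v$ is a non-separating node. As $L$ is positive on types (2)--(5), no F-curve of $\MM_v$ in $L_v^\perp$ has $x$ on its moving component. So $\psi_x$ vanishes on these F-curves, and $\psi_x\cdot B=0$ by Theorem \ref{T:pinched}(a). This is impossible, because Kapranov's morphism embeds the interior.

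Given a stable curve $C$, group its smooth rational flexible components into maximal connected trees. Varying these trees and the elliptic tails, and fixing the rest of $C$, gives a finite map
$$u:\Pi=\prod_a\MM_{0,m_a}\times(\MM_{1,1})^s\longrightarrow\MM_{g,n}.$$
Every point of the image of $u$ gives rise to the same image, so these images partition $\MM_{g,n}$. By the first part of the proof, each $L$-equivalence class lies in one of them.

The divisor $u^*L$ is semiample, and its contraction $h$ depends only on the dual graph of $C$. An isomorphism of stable curves preserves the flexible components. So two points of $\Pi$ with the same image differ by an automorphism of $\Pi$ which permutes factors and labels and commutes with $u$. Such an automorphism preserves $u^*L$, hence permutes the fibres of $h$. The $L$-equivalence classes in $u(\Pi)$ are therefore the images of these fibres. Only finitely many morphisms $h$ occur, so their fibres have a bounded number of irreducible components.
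\end{proof}

\begin{proof}[Proof of Theorem \ref{T:charp}]
Part (1) follows from Theorem \ref{T:pinched}(b).

For (3), take an integer $m_0\geq\max(6,2/\varepsilon)$, and let $p$ be as in Proposition \ref{P:g0}. The choices $m_0=6$ and $m_0=8$ give the two stated values of $p_0$. An F-nef adjoint divisor $L$ as in the statement has all $b_\bullet\in[1,2-\frac2{m_0})$. By Theorem \ref{T:pinched}(a), it is nef and its face is spanned by F-curves. Proposition \ref{P:g0} applies to $\rho^*L$ and to all $L_v$ with $g_v=0$. So $L$ is semiample by Lemma \ref{L:bounded} and Fact \ref{F:p}(i).

For (2), let $P$ be a divisor as in the statement, and put $P_0=\kappa-2\lambda-\delta_{1,\emptyset}$. The divisor $P_0$ has $\ell=10$, $b_{1,\emptyset}=2$ and all other coefficients equal to $1$. It vanishes on $\Cell$ and on the elliptic bridge curves, and it is positive on the other F-curves. By Theorem \ref{T:pinched}(b), both $P$ and $P-\epsilon P_0$ are nef for small $\epsilon>0$. So $P$ is big on every subvariety on which $P_0$ is big.

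We check the hypothesis of Fact \ref{F:p}(ii). Let $v$ be a vertex of valence $m$. Call \emph{loops} the pairs of special points of $v$ that are glued to each other. There is nothing to check if $\dim\MM_v\leq1$.

\begin{itemize}
\item Let $g_v=1$ and $m=2$. Since $P\cdot\Cell=0$, formula \eqref{E:g1} gives $P_v=c(\lambda+\delta_{0,\{1,2\}})$. This is zero or boundary-big.

\item Let $g_v=0$ and $m\geq5$. Up to a non-negative sum of $\psi$-classes, $(P_0)_v=\psi-\delta-\sum_{\text{loops}}\delta_{xy}$. Take the weights $w$ of Lemma \ref{L:match} for the loops, and let $w^0$ be the uniform weights. For small $\eta>0$, the weights $(1+\eta)w-\eta w^0$ give a value greater than $2$ on loops and greater than $1$ on all boundary divisors. So $(P_0)_v$ is boundary-big.

\item Let $g_v=1$ and $m\geq3$. Up to a non-negative sum of $\psi$-classes, $(P_0)_v=(m-2)\lambda+\sum c_J\delta_{0,J}$. Here $c_J=0$ for loops, $c_{[m]}=m-2$, and $c_J=|J|-1$ otherwise. Let $A$ be the sum, over the pairs $\{x,y\}$ that are not loops, of the pull-backs of $\kappa=2\lambda+\delta_{0,\{x,y\}}$ from $\MM_{1,\{x,y\}}$. These pairs form a connected graph on $[m]$, so the product of the forgetful maps is quasi-finite on $M_{1,m}$. For small $\eta>0$, the divisor $(P_0)_v-\eta A$ is an effective boundary divisor. So $(P_0)_v$ is big on every subvariety meeting the interior.
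\end{itemize}
Hence $P$ is semiample.

Suppose now that $\MM^T_{g,n}$ exists as in \cite[Thm.~3.10]{CTV2}. By \cite[Props.~2.4 and 3.13]{CTV2}, we have $P=\Upsilon_T^*P^T$, and $P^T$ is semiample. The cases above show that, along a curve of $P$-degree zero, only components with $P_v\equiv0$ vary. These are elliptic tails and elliptic bridges of type contained in $T$, whose moduli are forgotten by $\Upsilon_T$. So $P^T$ is positive on every curve. Being semiample, it is ample.

Finally, a divisor $P$ as in (2) exists. Starting from $P_0$, add a small $\epsilon>0$ to $b_{i,I}$ for every $[i,I]\notin T\cup\{[1,\emptyset]\}$. If $\irr\notin T$, also add $\epsilon(12\lambda-\delta_{\irr})$. The formulae of Section \ref{S:prel} show that the result is pinched, zero on $\Sigma_T$ and positive on the other F-curves. Therefore $\MM^T_{g,n}$ is projective.
\end{proof}

\end{document}
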